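# Assumption-free Certificates for Algorithm Performance

Claude

*Autonomous unpublished manuscript*

**Abstract.** How well does a learning algorithm perform on training sets of size $n$? Luo and Barber showed that an assumption-free black-box test has almost no power on this question unless the number $N$ of available data points is many times $n$. We show that any fixed ratio $N/n>1$ is enough after either of two small changes to the question. The procedure is to retrain on random subsamples and report the worst holdout error, plus a margin. First, this number is a valid upper confidence bound on the risk of the algorithm that returns the best of the same fits. That algorithm is never appreciably worse than the original, so every algorithm has a version whose risk can be certified. Second, the procedure bounds the risk of the original algorithm once at most $k$ points are screened out of its training data, where $k$ need not grow with $n$. Both guarantees hold in finite samples, for every algorithm, distribution and bounded loss. We also determine, to first order and over all black-box tests, the smallest possible $k$ and the smallest possible number of retrainings. Finally, we obtain inference for the unmodified risk under stability conditions too weak to make the risk of the fitted model concentrate, and we extend the results to algorithm comparison.

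## 1 Introduction

A holdout set tells us how good a fitted model is. A researcher who proposes a method wants to claim more: that the method will work again when someone else runs it on new data. Can one data set support that claim?

Luo and Barber (2024) call these two questions `EvaluateModel` and `EvaluateAlg`, and prove that the second is much harder. Without assumptions, $N$ data points are worth only about $N/n$ runs of the algorithm, however cleverly they are resampled. They ask whether mild conditions on the algorithm, or a different notion of validity, could make powerful inference possible with limited data. We take up both directions:

> `RepairAlg`: can an arbitrary algorithm be turned into one that is as good and whose risk can be tested?

> `RelaxTarget`: if the algorithm is left alone, how little must the null hypothesis change for a powerful test to exist?

### 1.1 Problem formulation: certifying an algorithm

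Data points $Z=(X,Y)$ are drawn i.i.d. from a distribution $P$ on a standard Borel space $\mathcal Z$. The loss $\ell$ takes values in $[0,B]$. A model $f$ has risk $R_P(f)=\mathbb E[\ell(f(X),Y)]$, and $R_P^{\max}=\sup_fR_P(f)$. An algorithm $\mathcal A$ has risk
$$R_{P,n}(\mathcal A)=\mathbb E[R_P(\hat f_n)],\qquad \hat f_n=\mathcal A(Z_1,\dots,Z_n).$$
A test based on $N$ data points is *valid* if it rejects with probability at most $\alpha$ whenever $R_{P,n}(\mathcal A)\ge\tau$. Up to an $O(1/N)$ adjustment of $\tau$, Luo and Barber bound the power of every valid black-box test by
$$\alpha(1-\theta)^{-N/n},\qquad \theta=\frac{\tau-R_{P,n}(\mathcal A)}{R_P^{\max}-R_{P,n}(\mathcal A)}.\tag{1}$$
For $N=2n$, $\alpha=0.05$ and $\theta=0.1$, this is about $0.062$, even for an algorithm that always returns the same model.

To make `RelaxTarget` precise, we measure the relaxation in training points.

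**Definition 1 (Screened risk).** A *$k$-screen* reads an i.i.d. stream from $P$. After seeing each point it decides irrevocably whether to keep it, using only the points seen so far and independent randomness. It discards at most $k$ points in total, and stops once it has kept $n$. Writing $S$ for the sequence of kept points, define
$$R^{(k)}_{P,n}(\mathcal A)=\inf_{k\text{-screens}}\mathbb E[R_P(\mathcal A(S))].$$
A test is *$k$-valid* if it rejects with probability at most $\alpha$ for all $\mathcal A,P$ with $R^{(k)}_{P,n}(\mathcal A)\ge\tau$.

A screen may be tailored to $\mathcal A$ and $P$, but it cannot look ahead, alter a point, or insert one. Ordinary validity is the case $k=0$.

### 1.2 Overview of contributions

Theorem 1 answers `RepairAlg` affirmatively. Given any $\mathcal A$, we build an algorithm $\mathcal A^+$ that uses $N=(1+\delta)n$ points and is essentially as good as $\mathcal A$ is with $n$. Its risk at the full sample size $N$ can be certified from one sample of that size.

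Theorems 2–4 answer `RelaxTarget`. A $k$-valid test can have power tending to one as soon as
$$(N/n)^{k+1}>\frac1{\alpha\theta}.$$
In the example above, $k=7$ is enough for all large $n$. We find the smallest possible $k$, and the smallest possible number of calls to $\mathcal A$, with sharp leading constants.

**Organization.** Section 2 gives background. Section 3 contains the main results, Section 4 treats stability, and Section 5 treats comparison. Section 6 concludes. Proofs are in the appendices.

## 2 Background

### 2.1 Black-box tests

An algorithm is a measurable map from finite sequences of data points to models. It need not be symmetric. We take it to be deterministic, and Remark 1 covers randomized algorithms.

Following Kim and Barber (2023) and Luo and Barber (2024), a *black-box test* calls $\mathcal A$ on finitely many data sets and then decides whether to reject. Each query, and the final decision, may depend on the data, on independent randomness, and on the models returned so far. Queries may contain synthetic points.

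### 2.2 Additional related literature

The difficulty of putting error bars on an algorithm's risk goes back to Dietterich (1998) and Bengio and Grandvalet (2004). Austern and Zhou (2020) give asymptotic intervals under first- and second-order stability conditions. Bayle et al. (2020) and Fava (2026) need less stability, but target the average risk of the fitted models. Bayle et al. (2026) show that the required stability can fail for simple comparisons.

Known assumption-free bounds treat the resampled loss as a U-statistic, with effective sample size about $N/n$ (Hoeffding, 1963; Wang et al., 2017; Ai et al., 2026). The HulC of Kuchibhotla et al. (2024) takes extremes over disjoint batches. The classical method of boosting confidence likewise selects among fits on disjoint batches (Haussler et al., 1991). Each batch then holds only a small share of the data, whereas our subsamples may overlap almost completely.

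The algorithm $\mathcal A^+$ is a holdout version of bumping (Tibshirani and Knight, 1999). What is new is its certificate. Soloff et al. (2024) similarly use resampling to enforce stability by design. Sensitivity to dropping a few points is studied by Broderick et al. (2020).

Our proofs use the tensorization method of reverse hypercontractivity (Borell, 1982; Mossel et al., 2013; Liu et al., 2020), which Nair and Wang (2017) studied for erasures of binary data. On a general space the usual inequality fails for subsampling, because of rare points, so we need different one-coordinate inequalities. Related ideas are the bounded-increment Poisson inequalities of Bobkov and Ledoux (1998), the control by several points of Talagrand (1995), and the online concentration of measure of Etesami et al. (2020), which alters order $\sqrt n$ points. Our lower bound combines the rare-point construction of Luo and Barber with the random discrete distributions used by Barber (2020).

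## 3 Theoretical results for algorithm evaluation

Split the data into a pool of $N_1>n$ points and a holdout set of $N_2=N-N_1\ge1$ points. Put $\lambda=1-n/N_1$, and choose an integer $M\ge1$ with
$$\log M\le N_1\lambda^2/2-1.\tag{2}$$

1. Draw $S_1,\dots,S_M$ independently, each a uniformly random ordered sample of size $n$ taken without replacement from the pool.
2. Fit $\mathcal A(S_j)$, and let $\hat R_j$ be its average loss on the holdout set.
3. For an exponent $s>0$ specified below, report
$$\hat U_s=\max_{j\le M}\hat R_j+B\sqrt{\frac{\log(2M/\alpha)}{N_2}}+\frac{5B}{\alpha M^s}.$$

### 3.1 Every algorithm can be made certifiable

Let $\mathcal A^+$ be the randomized algorithm that takes $N$ points, carries out steps 1 and 2, and returns the fit with the smallest holdout error. Thus we deploy the best fit and report the worst.

**Theorem 1.** *For every algorithm $\mathcal A$ and every distribution $P$:*

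*(a) The bound is valid:* 
$$\mathbb P\big(R_{P,N}(\mathcal A^+)\le\hat U_{\lambda/2}\big)\ge1-\alpha.$$

*(b) Little accuracy is lost:* 
$$R_{P,N}(\mathcal A^+)\le R_{P,n}(\mathcal A)+B\sqrt{\frac{\log M}{2N_2}}.$$

*(c) For every $x>0$,*
$$\mathbb P\Big(\max_j\hat R_j>R_{P,n}(\mathcal A)+2x\Big)\le M\Big[\mathbb P\big(R_P(\hat f_n)>R_{P,n}(\mathcal A)+x\big)+e^{-2N_2x^2/B^2}\Big].$$

To interpret this, let $n$, $N_1-n$ and $N_2$ grow in fixed proportions. The ratio $N/n$ can be any constant above one. By (a), rejecting when $\hat U_{\lambda/2}<\tau$ is a valid test of $R_{P,N}(\mathcal A^+)\ge\tau$. By (c), its power tends to one whenever $R_P(\hat f_n)\to R<\tau$ in probability, provided that $M$ is a constant with $5B/(\alpha M^{\lambda/2})<\tau-R$.

The bound also adapts to the variability of the algorithm. Suppose $R_P(\hat f_n)$ is sub-Gaussian with an unknown parameter $\sigma$, and take $M=\lceil(\sqrt N/\alpha)^{2/\lambda}\rceil$. For large $N$, with probability at least $1-\alpha$,
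$$\hat U_{\lambda/2}\le R_{P,n}(\mathcal A)+C\Big(\sigma+\frac B{\sqrt N}\Big)\sqrt{\log(N/\alpha)},$$
where $C$ depends only on the proportions. Concentration is used here only for power, and validity does not require it.

There is no conflict with (1), because we claim validity only for algorithms of the form $\mathcal A^+$. The proof of (1) hides a rare point that ruins the fit. The best of $M$ subsamples avoids such a point. Conversely, if good performance depends on a rare helpful point, the worst of $M$ subsamples reveals this. The theorem shows that no more complicated dependence on the data can defeat the procedure.

### 3.2 Certifying the original algorithm

The same computation gives a guarantee for $\mathcal A$ itself.

**Theorem 2.** *For every $\mathcal A$, every $P$ and every integer $k\ge\log M$,*
$$\mathbb P\big(R^{(k)}_{P,n}(\mathcal A)\le\hat U_{\lambda/8}\big)\ge1-\alpha.$$

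Making the last term of $\hat U_{\lambda/8}$ at most $B\delta$ takes $k$ of order $\lambda^{-1}\log(5/(\alpha\delta))$, which does not depend on $n$. Theorem 1(c) again controls the power.

Both theorems follow from an inequality for arbitrary statistics. For $\rho\in(0,1)$, call positive numbers $(s,p,\gamma)$ *admissible* if
$$\frac{1-(1-\rho+\rho e^\gamma)^{-s}}s\ \ge\ \rho\,\frac{e^{p\gamma}-1}p.\tag{3}$$

**Proposition 1.** *Let $h:\mathcal Z^n\to\mathbb R$ be measurable, and let $t\in\mathbb R$, $M\ge1$, $k\ge0$ and $\rho\in(0,1)$. Write $h_{\max}=\max_{j\le M}h(S_j)$, $h_{\min}=\min_{j\le M}h(S_j)$ and $\varepsilon=\mathbb P(\mathrm{Bin}(N_1,\rho)<n)$.*

*(a) If $\rho\ge1/2$, then*
$$\mathbb P(h_{\max}\le t)\ \mathbb P(h_{\min}>t)\le e^{M\varepsilon}M^{-(1-\rho)/\rho}.$$

*(b) Let $\delta_k(t)$ be the infimum of $\mathbb P(h(S)>t)$ over all $k$-screens. If $(s,p,\gamma)$ is admissible, then*
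$$\mathbb P(h_{\max}\le t)\ \delta_k(t)^{s/p}\le\exp\big\{M\varepsilon+Me^{-\gamma(k+1)}\big\}\Big(\frac s{eM}\Big)^s.$$

**Remark 1 (Randomized algorithms).** If $\mathcal A$ has a seed $\xi$, use a fresh seed for each pair of subsample and holdout point, and let $\mathcal A^+$ refit on the selected subsample with another fresh seed. Given the $S_j$, each $\hat R_j$ is still an average of independent terms, with mean $\mathbb E_\xi R_P(\mathcal A(S_j;\xi))$. Theorems 1 and 2 then hold with the same proofs, with model risks averaged over the seed.

### 3.3 Matching bounds

We now bound the power of any $k$-valid test. Let $\underline R=\mathbb E[\min_SR_P(\mathcal A(S))]$, where $S$ ranges over the subsequences of length $n$ of $(Z_1,\dots,Z_{n+k})$. Then $\underline R\le R^{(k)}_{P,n}(\mathcal A)$, with equality when $k=0$.

**Theorem 3.** *Let $\widehat T$ be a $k$-valid black-box test that makes at most $M\le\infty$ calls. Let $P$ be nonatomic, and suppose $\underline R<\tau<R_P^{\max}$. Choose $\pi\in(0,1)$ and an integer $j\ge0$ with*
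$$\mathbb P\big(\mathrm{Bin}(n+k,\pi)>j+k\big)>\frac{\tau-\underline R}{R_P^{\max}-\underline R}.\tag{4}$$
*For $0\le i\le N$, let $\eta$ be the probability that a uniformly random $n$-subset of $\{1,\dots,N\}$ has more than $j$ elements in $\{1,\dots,i\}$. Then, with the convention $\infty\cdot0=0$,*
$$\mathbb P(\widehat T\text{ rejects for }\mathcal A)\cdot\mathbb P\big(\mathrm{Bin}(N,\pi)\le i\big)\cdot(1-M\eta)\le\alpha.$$

Taking $k=i=j=0$ recovers (1) for nonatomic $P$.

To compare the upper and lower bounds, let $n\to\infty$ with $n/N\to r\in(0,1)$, and fix $0\le R<\tau<B$. Consider any sequence $(\mathcal A_n,P_n)$ such that:

- $P_n$ is nonatomic and $R^{\max}_{P_n}\to B$;
- for each $x>0$, $\mathbb P(|R_{P_n}(\hat f_n)-R|>x)$ decays faster than every power of $n$.

Call $(k,M)$ *achievable* if some sequence of $k$-valid black-box tests, each making at most $M$ calls, has power with $\liminf>1/2$ against this alternative. Let $k^*$ be the least $k$, and $M^*$ the least $M$, that occurs in an achievable pair.

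Put $\theta=(\tau-R)/(B-R)$, $a=\log(1/\alpha)$, $b=\log(1/\theta)$, and
$$\kappa=\inf\Big\{\frac ac+\frac b{c'}\ :\ c,c'>0,\ \ \frac{1-e^{-c}}c>r\,\frac{e^{c'}-1}{c'}\Big\}.$$

**Theorem 4.** *There is a constant $C$, depending only on $r$, such that for all $\alpha,\theta\le1/8$,*
$$\kappa-C\kappa^{2/3}\le k^*\le\kappa,\qquad\Big|\sqrt{\log M^*}-\frac{\sqrt{ra}+\sqrt b}{\sqrt{1-r}}\Big|\le C.$$
*Each upper bound is attained, with power tending to one, by a test that thresholds $\max_j\hat R_j$.*

Letting $c=c'\uparrow\log(1/r)$ gives $\kappa\le(a+b)/\log(1/r)$, which yields the condition quoted in Section 1.2. As $\alpha\to0$ with $\theta$ fixed,
$$k^*\sim\frac{\log(1/\alpha)}{c_0},\qquad M^*=\alpha^{-r/(1-r)+o(1)},$$
where $c_0$ is the positive root of $1-e^{-c}=rc$. Adaptive queries and synthetic data cannot improve either leading constant.

## 4 The role of algorithmic stability

How far can screening move the risk? For a training set $S$ of size $n$, let $S^{-i}$ omit the $i$th point, and put
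$$G(S)=\max_{i\le n}\big|R_P(\mathcal A(S))-R_P(\mathcal A(S^{-i}))\big|.$$
As in Luo and Barber, let $\beta_q$ be the maximum over $i$ of the $L^q$ norm of the change in loss, at an independent test point, when training point $i$ is removed. For $S\sim P^n$, Jensen's inequality gives $\|G\|_q\le n^{1/q}\beta_q$.

**Proposition 2.** *For $q\in(1,\infty]$ with conjugate exponent $q'$,*
$$0\le R_{P,n}(\mathcal A)-R^{(k)}_{P,n}(\mathcal A)\le2k\,(q')^k\,\|G\|_q.$$
*Consequently, for $k=\lceil\log M\rceil$, with probability at least $1-\alpha$,*
$$R_{P,n}(\mathcal A)\le\hat U_{\lambda/8}+2k\,(q')^k\,n^{1/q}\beta_q.\tag{5}$$

The factor $(q')^k$ is at most $e$ when $q\ge k+1$. An average-case quantity suffices in this bound because a screen cannot look ahead.

For $q\in\{1,2\}$, Luo and Barber find only two regimes. Their hardness result persists under the restriction $\beta_q\le2Bn^{-1/q}$. If instead $\beta_q=o(n^{-1/q})$, the model risk concentrates and `EvaluateAlg` reduces to `EvaluateModel`.

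For $q>2$, inequality (5) gives a third regime,
$$n^{-1/2}\lesssim\beta_q\ll n^{-1/q}.$$
Here the model risk need not concentrate. For example, take symmetric labels $Y_i=\pm1$ and the loss $\ell(\hat y,y)=\hat y$, and predict $n^{-1/2}\sum_iY_i$ clipped to $[0,1]$. Nevertheless, given a bound on $\beta_q$ in this range, (5) yields a test that is valid over the whole class. Its power tends to one against the concentrated alternatives of Section 3.1.

Under uniform stability, the added term is $2k\beta_\infty$, whereas the bounded differences inequality would cost order $\sqrt n\,\beta_\infty$.

## 5 Comparing multiple algorithms

Let $\psi$ take values in $[-B,B]$, and let $\Delta_P(f_0,f_1)=\mathbb E[\psi(f_0(X),f_1(X),Y)]$ measure the advantage of $f_1$ over $f_0$. Write $\Delta_{P,n}$ for its expectation when $\mathcal A_0$ and $\mathcal A_1$ are trained on the same $n$ points. Write $\Delta^{(k)}_{P,n}$ for the supremum of this expectation when the common training set comes from a $k$-screen.

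Train both algorithms on each $S_j$, and let $\hat\Delta_j$ be the holdout average of $\psi$.

**Corollary 1.** *For all $\mathcal A_0,\mathcal A_1,P$ and $k\ge\log M$, with probability at least $1-\alpha$,*
$$\Delta^{(k)}_{P,n}\ \ge\ \min_j\hat\Delta_j-2B\sqrt{\frac{\log(2M/\alpha)}{N_2}}-\frac{10B}{\alpha M^{\lambda/8}}.$$
*Moreover, $\Delta_{P,n}\ge\Delta^{(k)}_{P,n}-2k(q')^kn^{1/q}\beta_q$, where $\beta_q$ is defined using $\psi$ in place of the loss.*

As Luo and Barber observe, the pair $(\mathcal A_0,\mathcal A_1)$ can be viewed as one algorithm with loss $B-\psi\in[0,2B]$. The corollary is Theorem 2 and Proposition 2 for that algorithm.

## 6 Discussion

The impossibility of evaluating an algorithm from limited data comes down to a bounded number of training points. Those points can be removed from the target, or the algorithm can be given the freedom to avoid them. In either case, retraining can substitute for independent replications.

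The price is computation. The number of fits is polynomial in $1/(\alpha\theta)$, with an exponent that grows as $N/n\downarrow1$. Theorem 4 shows that this is unavoidable for the screened risk. We have not determined the optimal number of fits for `RepairAlg`, or the joint tradeoff between $k$ and $M$, whose optima we attain separately. The certificate for $\mathcal A^+$ is also one-sided: it can establish that an algorithm is good, but not that it is bad.

## A Proofs: certificates for algorithm evaluation

### A.1 Key lemma: random erasures

Fix $\rho\in(0,1)$ and $s>0$, and let $\bar{\mathcal Z}=\mathcal Z\cup\{*\}$. Given $Z_i\overset{\rm iid}\sim P$, independently set $W_i=Z_i$ with probability $\rho$ and $W_i=*$ otherwise. For measurable $f:\bar{\mathcal Z}^d\to(0,\infty)$, bounded above and away from zero, define
$$\mathcal N(f)=\big\|\,\mathbb E[f(W_{1:d})\mid Z_{1:d}]\,\big\|_{-s},\qquad\text{where }\|V\|_{-s}=(\mathbb EV^{-s})^{-1/s}.$$
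The functional $\mathcal N$ is monotone and positively homogeneous. It also satisfies
$$\mathcal N(f)\ge\mathcal N(v),\qquad\text{where }v(w)=\mathcal N(f(w,\cdot))\text{ for }w\in\bar{\mathcal Z}.\tag{6}$$
Indeed, given $Z_1=z$, the conditional expectation of $f$ is the mixture, with weights $1-\rho$ and $\rho$, of those of $f(*,\cdot)$ and $f(z,\cdot)$. By the reverse Minkowski inequality, its $\|\cdot\|_{-s}$ over $Z_{2:d}$ is at least $(1-\rho)v(*)+\rho v(z)$. Taking $\|\cdot\|_{-s}$ over $Z_1$ gives (6).

**Lemma 1.** *Let $v$ be such a function of one coordinate.*

*(a) If $\rho\ge1/2$ and $s=(1-\rho)/\rho$, then $\mathcal N(v)\,\mathcal N(1/v)\ge1$.*

*(b) If $(s,p,\gamma)$ is admissible, then $\mathcal N(v)^p\ge\mathbb E\big[\min\{v(W_1),e^\gamma v(*)\}^p\big]$.*

*Proof.* Normalize so that $v(*)=1$, and put $L(x)=\log(1-\rho+\rho e^x)$. Then $\mathcal N(v)^{-s}=\mathbb Ee^{-sL(\log v(Z_1))}$.

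(a) With $u=\log(\rho/(1-\rho))\ge0$,
$$L'(x)+L'(-x)=1+\frac{\sinh u}{\cosh u+\cosh x}\le2L'(0)=2\rho.$$
Hence $L(x)-L(-x)\le2\rho x$ for $x\ge0$. Since $1+s=1/\rho$, the even function $e^{-sL(x)}+e^{-sL(-x)}$ has derivative
$$s\rho\big[e^{-x-L(-x)/\rho}-e^{x-L(x)/\rho}\big]\le0\qquad(x\ge0).$$
That function is therefore at most $2$. So $\mathcal N(v)^{-s}+\mathcal N(1/v)^{-s}\le2$, and the product of these two terms is at most $1$.

(b) By monotonicity we may replace $v$ by $\min\{v,e^\gamma\}$. Define
$$\chi(x)=\frac{1-e^{-sL(x)}}s-\rho\frac{e^{px}-1}p,\qquad\omega(x)=(1-p)x-(1+s)L(x).$$
Then
$$\chi'(x)=\rho e^{px}\big(e^{\omega(x)}-1\big).\tag{7}$$
The function $\omega$ is strictly concave with $\omega(0)=0$. Admissibility says that $\chi(\gamma)\ge0=\chi(0)$, so $\omega$ is positive somewhere in $(0,\gamma)$. Therefore $\omega<0$ on $(-\infty,0)$, while on $(0,\infty)$ it starts positive and changes sign at most once. It follows that $\chi\ge0$ on $(-\infty,\gamma]$.

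Put $y=\rho(\mathbb Ev(Z_1)^p-1)/p$. Averaging $\chi(\log v(Z_1))\ge0$ gives $\mathcal N(v)^{-s}\le1-sy\le e^{-sy}$. Thus $\mathcal N(v)^p\ge e^{py}\ge1+py=\mathbb Ev(W_1)^p$. ∎

### A.2 Proof of Proposition 1

**Step 1: from erasures to subsamples.** Let $Q=\mathbb P(h(S_1)>t\mid\text{pool})$. Then
$$\mathbb P(h_{\max}\le t)=\mathbb E(1-Q)^M,\qquad\mathbb P(h_{\min}>t)=\mathbb EQ^M.$$
Call $w\in\bar{\mathcal Z}^{N_1}$ *low* if it has at least $n$ unerased entries and $h$ of the first $n$ of them is at most $t$.

Put the pool in uniformly random order and then apply the erasures. Given the pool, the result is low with probability $(1-\varepsilon)(1-Q)$. Let $V_f$ be the conditional expectation of $f$ in this experiment, given the pool. Jensen's inequality over the random order gives
$$\mathbb EV_f^{-s}\le\mathcal N(f)^{-s}.\tag{8}$$

**Step 2: proof of (a).** Let $s=(1-\rho)/\rho\le1$. We claim that $\mathcal N(f)\mathcal N(1/f)\ge1$ in every dimension. Put $v(w)=\mathcal N(f(w,\cdot))$. By induction on the dimension, $\mathcal N(1/f(w,\cdot))\ge1/v(w)$. Then (6) and Lemma 1(a) give
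$$\mathcal N(f)\mathcal N(1/f)\ge\mathcal N(v)\mathcal N(1/v)\ge1.$$

Now take $f=1$ on low sequences and $f=M$ elsewhere. Then
$$V_f\le1+M(Q+\varepsilon),\qquad MV_{1/f}\le1+M(1-Q).$$
Since $e^{-x}\le(1+x)^{-s}$ for $x\ge0$,
$$\mathbb E(1-Q)^M\le e^{M\varepsilon}\,\mathbb EV_f^{-s},\qquad\mathbb EQ^M\le M^{-s}\,\mathbb EV_{1/f}^{-s}.$$
Multiplying these bounds and applying (8) and the claim proves (a).

**Step 3: constructing a screen.** Let $(s,p,\gamma)$ be admissible, and take
$$f(w)=e^{-\gamma(k+1)}+\mathbf 1\{w\text{ is not low}\}.$$
Set $f_{N_1}=f$, and define $f_{i-1}$ on $\bar{\mathcal Z}^{i-1}$ by
$$f_{i-1}(w)^p=\mathbb E\big[\min\{f_i(w,W_i),\,e^\gamma f_i(w,*)\}^p\big].$$
Backward induction, using (6) and Lemma 1(b), shows that $\mathcal N(f(w,\cdot))\ge f_i(w)$ for all $w\in\bar{\mathcal Z}^i$. In particular, $\mathcal N(f)\ge f_0$.

Read $W_1,W_2,\dots$ in order. If $f_i(\tilde W_{1:i-1},W_i)>e^\gamma f_i(\tilde W_{1:i-1},*)$, discard $W_i$ and set $\tilde W_i=*$. Otherwise set $\tilde W_i=W_i$. Let $D_i$ count the discards through time $i$. By the recursion, $e^{p\gamma D_i}f_i(\tilde W_{1:i})^p$ is a martingale. Hence
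$$f_0^p=\mathbb E\big[e^{p\gamma D_{N_1}}f(\tilde W)^p\big]\ge\mathbb P\big(D_{N_1}>k\ \text{ or }\ \tilde W\text{ is not low}\big).$$

This rule defines a $k$-screen. Draw the erasure pattern independently, feed the stream into the unerased positions, and follow the rule. After $k$ discards, or once the positions run out, keep every point. If $D_{N_1}\le k$ and $\tilde W$ is low, the screen outputs the first $n$ unerased entries of $\tilde W$, so $h(S)\le t$. Therefore
$$\mathcal N(f)^p\ge f_0^p\ge\delta_k(t).\tag{9}$$

**Step 4: proof of (b).** We have $V_f\le e^{-\gamma(k+1)}+\varepsilon+Q$, and $e^{-x}\le(s/e)^sx^{-s}$ for $x>0$. Thus
$$\mathbb E(1-Q)^M\le\exp\big\{M\varepsilon+Me^{-\gamma(k+1)}\big\}\Big(\frac s{eM}\Big)^s\,\mathbb EV_f^{-s}.$$
Combining this with (8) and (9) proves (b). ∎

### A.3 Proof of Theorems 1 and 2

Take $h(S)=R_P(\mathcal A(S))$ and $\rho=1-\lambda/2$. Hoeffding's inequality and (2) give $M\varepsilon\le Me^{-N_1\lambda^2/2}\le1/e$.

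**Step 1: the pool.** For Theorem 1, set $s=\lambda/2\le(1-\rho)/\rho$, $\mu=\mathbb Eh_{\min}$ and $\delta(t)=\mathbb P(h_{\min}>t)$.

For Theorem 2, set $s=p=\lambda/8$, $\gamma=1$, $\mu=R^{(k)}_{P,n}(\mathcal A)$ and $\delta(t)=\delta_k(t)$. This triple is admissible. Indeed,
$$L(1)=1+\log\big(1-\tfrac\lambda2(1-e^{-1})\big)\le1-2s,$$
so $\omega(1)\ge0$. By concavity $\omega\ge0$ on $[0,1]$, and (7) gives $\chi(1)\ge0$. Also $Me^{-(k+1)}\le1/e$.

Since $e^{2/e}<5/2$, in both cases Proposition 1 gives
$$\mathbb P(h_{\max}\le t)\,\delta(t)\le\tfrac52M^{-s}.$$
Take $t=\mu-5B/(\alpha M^s)$. If $t\ge0$, then $\mu\le t+B\delta(t)$, so $\delta(t)\ge5/(\alpha M^s)$. Hence
$$\mathbb P\Big(h_{\max}\le\mu-\frac{5B}{\alpha M^s}\Big)\le\frac\alpha2.\tag{10}$$
If $t<0$, then (10) is trivial.

**Step 2: the holdout set.** Given the subsamples, $\hat R_j-h(S_j)$ is centered and sub-Gaussian with variance proxy $B^2/(4N_2)$. Applying this at an index that attains $h_{\max}$ shows that, with probability at least $1-\alpha/2$,
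$$h_{\max}\le\max_j\hat R_j+B\sqrt{\frac{\log(2/\alpha)}{2N_2}}.\tag{11}$$
Together, (10) and (11) prove Theorem 2.

**Step 3: the risk of $\mathcal A^+$.** Evaluating at an index that attains $h_{\min}$ gives $\mathbb E\min_j\hat R_j\le\mathbb Eh_{\min}$. By the sub-Gaussian maximal inequality,
$$R_{P,N}(\mathcal A^+)\le\mathbb E\min_j\hat R_j+\mathbb E\max_j\big(h(S_j)-\hat R_j\big)\le\mathbb Eh_{\min}+B\sqrt{\frac{\log M}{2N_2}}.$$
With (10), (11) and $\sqrt x+\sqrt y\le\sqrt{2(x+y)}$, this proves Theorem 1(a). Each $S_j$ has marginal law $P^n$, so $\mathbb Eh_{\min}\le R_{P,n}(\mathcal A)$, which proves (b). Part (c) follows from the same fact, Hoeffding's inequality and a union bound. ∎

## B Proofs: matching bounds

### B.1 Proof of Theorem 3

**Step 1: a random algorithm and a random distribution.** Let $\delta$ be the left side of (4). Choose $x>0$ and a model $f_*$ such that
$$(1-\delta)\underline R+\delta R_P^{\max}-x>\tau,\qquad R_P(f_*)\ge R_P^{\max}-x.$$
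Draw $Z_1^*,\dots,Z_K^*$ i.i.d. from $P$. These atoms are almost surely distinct. Mark each independently with probability $\pi$, and let $P'$ be uniform on all $K$ atoms.

Let $\mathcal A'$ return $f_*$ on any data set of size $n$ that contains more than $j$ distinct marked atoms. On all other data sets, let it agree with $\mathcal A$. We will send $K\to\infty$ with everything else fixed.

**Step 2: verifying the risk.** Every screen outputs a subsequence of the first $n+k$ points. So $R^{(k)}_{P',n}(\mathcal A')$ is at least the average, over all $(n+k)$-tuples of atoms, of $\min_SR_{P'}(\mathcal A'(S))$. Tuples with repetitions contribute $O(1/K)$.

For a tuple without repetitions, each model $\mathcal A'(S)$ depends on only $n$ atoms and their marks. Hence
$$\mathbb E\big|R_{P'}(\mathcal A'(S))-R_P(\mathcal A'(S))\big|\le B\big(n/K+K^{-1/2}\big).$$
Up to $o(1)$ in $L^1$, the average is therefore a U-statistic of order $n+k$ in the i.i.d. pairs of atoms and marks. Its kernel $\min_SR_P(\mathcal A'(S))$ is bounded, so it converges in probability to the kernel's mean.

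If the tuple has more than $j+k$ marks, the kernel equals $R_P(f_*)$. In all cases it is at least $\min_SR_P(\mathcal A(S))-x$. The marks are independent of the atoms, so the mean is at least $(1-\delta)\underline R+\delta R_P^{\max}-x>\tau$.

Thus $(\mathcal A',P')$ lies in the null with probability tending to one. Averaged over the construction, the test rejects for $\mathcal A'$ on data from $P'$ with probability at most $\alpha+o(1)$.

**Step 3: coupling the two runs.** Sample from $P'$ by drawing $N$ indices. They are distinct with probability tending to one. Condition on any such indices. The data then have law $P^N$, and are independent of the marks and of the unused atoms.

Run the test on these data with $\mathcal A$. Its queries contain finitely many points and do not depend on the unused atoms. Since $P$ is nonatomic, almost surely no unused atom is queried.

Now condition on this run. With probability $\mathbb P(\mathrm{Bin}(N,\pi)\le i)$, at most $i$ data points are marked. Given their number, the marks are uniformly placed, so each query of size $n$ contains more than $j$ distinct marked atoms with probability at most $\eta$. With conditional probability at least $1-M\eta$, no query does.

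In that case $\mathcal A'$ and $\mathcal A$ answer every query identically, so the two runs, with the same test randomness, reach the same decision. The averaged rejection probability for $\mathcal A'$ is therefore at least
$$\mathbb P(\widehat T\text{ rejects for }\mathcal A)\,\mathbb P(\mathrm{Bin}(N,\pi)\le i)\,(1-M\eta)-o(1).$$
Comparing with Step 2 proves the theorem. ∎

### B.2 Proof of Theorem 4

Constants in this proof depend only on $r$.

**Step 1: a sufficient condition.** Suppose (3) holds strictly at $\rho=r$, and
$$\exp\big\{Me^{-\gamma(k+1)}\big\}\Big(\frac s{eM}\Big)^s\theta^{-s/p}<\alpha.\tag{12}$$
We show that $(k,M)$ is then achievable. Take $N_2=\lceil\sqrt N\rceil$ and a small $x>0$, and reject when $\max_j\hat R_j\le R+x$. The power tends to one by the union bound in Theorem 1(c).

For validity, choose $\rho>r$ for which (3) still holds, so that $\varepsilon\to0$. Put $t=R+2x$ and $h(S)=R_P(\mathcal A(S))$. Under the null, $\delta_k(t)\ge(\tau-t)/(B-t)$, which tends to $\theta$ as $x\to0$. The rejection probability is at most $\mathbb P(h_{\max}\le t)+e^{-2N_2x^2/B^2}$. By Proposition 1(b) and (12), this is below $\alpha$ for small $x$ and large $n$, uniformly over the null.

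**Step 2: the upper bound on $k^*$.** Let $k=\lfloor\kappa\rfloor$. Choose a feasible pair $(c,c')$ in the definition of $\kappa$, and a number $u$, with
$$a/c+b/c'<u<k+1.$$
Set $s=c/\gamma$, $p=c'/\gamma$ and $M=\lceil e^{\gamma u}\rceil$, and let $\gamma\to\infty$. Since $(1-r+re^\gamma)^{-s}\to e^{-c}$, (3) eventually holds strictly. Also $Me^{-\gamma(k+1)}\to0$, eventually $(s/e)^s\le1$, and
$$M^{-s}\theta^{-s/p}\le e^{-cu+cb/c'}<\alpha.$$
So (12) holds for large $\gamma$.

**Step 3: the upper bound on $M^*$.** Optimizing by Cauchy–Schwarz, choose $s,p>0$ with
$$rs+p<1-r,\qquad\frac as+\frac bp\le\frac{(\sqrt{ra}+\sqrt b)^2}{1-r}+1.$$
At $\rho=r$ we have $\omega'(0)=1-p-(1+s)r>0$. By (7), inequality (3) holds strictly for small $\gamma$. Take $M=\lceil r^{-1}e^{a/s+b/p}\rceil$. Then
$$\Big(\frac s{eM}\Big)^s\theta^{-s/p}\le(rs/e)^s\alpha<\alpha,$$
so (12) holds for large $k$.

**Step 4: the lower bound on $k^*$.** For fixed $k$, a union bound over the $\binom{n+k}k$ subsequences gives $\underline R\to R$. So the right side of (4) tends to $\theta$. With $\pi=\Lambda/N$, the two binomial laws in Theorem 3 converge to $\mathrm{Poi}(r\Lambda)$ and $\mathrm{Poi}(\Lambda)$. Taking $i=j$ gives $\eta=0$. Therefore $k^*\ge m-j$ for any integers $m,j\ge0$ with
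$$\mathbb P(\mathrm{Poi}(\Lambda)\le j)\ge2\alpha,\qquad\mathbb P(\mathrm{Poi}(r\Lambda)\ge m)>\theta.\tag{13}$$

Let $H(x)=x\log x-x+1$. The equation
$$\frac{1-e^{-c}}c=r\,\frac{e^{c'}-1}{c'}$$
defines a compact arc in $[0,\infty)^2$ from $(c_0,0)$ to a point $(0,c_0')$, and the arc avoids the origin. By the intermediate value theorem, there are an interior point $(c,c')$ of the arc and $\Lambda>0$ such that
$$\Lambda H(e^{-c})=a,\qquad r\Lambda H(e^{c'})=b.$$
This point is a limit of feasible pairs, so
$$\kappa\le a/c+b/c'=\Lambda(re^{c'}-e^{-c}).$$
Compactness gives $\Lambda\asymp a+b$. Feasible pairs satisfy $c\le c_0$ and $c'\le c_0'$, so $\kappa\asymp a+b$ as well. We may assume that $\Lambda$ is large, since otherwise the claim follows by enlarging $C$.

Take
$$j=\lceil\Lambda e^{-c}+\Lambda^{2/3}\rceil,\qquad m=\lfloor r\Lambda e^{c'}-\Lambda^{2/3}\rfloor.$$
If $j\ge\Lambda$, the first probability in (13) exceeds $1/4\ge2\alpha$ by the central limit theorem. If $j<\Lambda$, we use that $H$ is decreasing with $H''\ge1$ on $(0,1]$. This gives $\Lambda H(j/\Lambda)\le a-\Lambda^{1/3}/2$. By Stirling's bound,
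$$\mathbb P(\mathrm{Poi}(\Lambda)=j)\ge\frac{e^{-\Lambda H(j/\Lambda)}}{e\sqrt j}\ge2\alpha.$$

Similarly, if $m\le r\Lambda$, the second probability in (13) exceeds $1/4>\theta$. If $m>r\Lambda$, we use that $H$ is increasing with $H''\ge e^{-c_0'}$ on $[1,e^{c'}]$. This gives $r\Lambda H(m/(r\Lambda))\le b-\Lambda^{1/3}/C$, and Stirling's bound gives $\mathbb P(\mathrm{Poi}(r\Lambda)=m)>\theta$.

Hence (13) holds, and $k^*\ge m-j\ge\kappa-2\Lambda^{2/3}-2$.

**Step 5: the lower bound on $M^*$.** Fix $k$ and $M<\infty$. Let $\Phi$ be the standard normal distribution function, and define $z,w\ge0$ by $\Phi(-z)=4\alpha$ and $\Phi(-w)=2\theta$. Apply Theorem 3 with
$$\pi=\Lambda/N,\qquad i=\lfloor\Lambda-z\sqrt\Lambda\rfloor,\qquad j=\lfloor r\Lambda+w\sqrt{r\Lambda}\rfloor.$$
Let $n\to\infty$ and then $\Lambda\to\infty$. The left side of (4) tends to $2\theta$, and $\mathbb P(\mathrm{Bin}(N,\pi)\le i)\to4\alpha$. The probability $\eta$ tends first to $\mathbb P(\mathrm{Bin}(i,r)>j)$ and then to
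$$\eta_\infty=\Phi\Big(-\frac{w+\sqrt r\,z}{\sqrt{1-r}}\Big).$$
If $M\eta_\infty\le1/2$, the power has $\limsup\le1/2$. This holds for every $k$, so
$$M^*>\frac1{2\eta_\infty}\ge\exp\Big\{\frac{(w+\sqrt r\,z)^2}{2(1-r)}\Big\}.$$
Finally, $\Phi(-y)\ge(2\pi)^{-1/2}e^{-(y+1)^2/2}$ for $y\ge0$, where $\pi$ now denotes the usual constant. This gives $z\ge\sqrt{2a}-C$ and $w\ge\sqrt{2b}-C$, which completes the proof. ∎

## C Additional proofs

### C.1 Proof of Proposition 2

**Step 1: a maximal inequality for screens.** Put $g_0=G$. For $d\ge1$ and $z\in\mathcal Z^n$, define
$$g_d(z)=\max_{0\le i\le n}\mathbb E\,g_{d-1}(z_{1:i},Z_{i+1:n}).$$
Then $g_d\ge g_{d-1}$, and Doob's inequality gives $\|g_d\|_q\le(q')^d\|G\|_q$.

We claim that if a screen has kept $z_{1:i}$ and has $d$ discards left, then the conditional expectation of $G$ at its output is at most $\mathbb Eg_d(z_{1:i},Z_{i+1:n})$. This is immediate for $d=0$.

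For $d\ge1$, let $\bar Z$ be the sequence of length $n$ obtained by keeping every further point. Let $\nu$ be the number of points kept before the next discard, with $\nu=n$ if there is none. If $\nu<n$, the induction hypothesis bounds the conditional expectation just after that discard by the $\nu$th term of the maximum defining $g_d(\bar Z)$. If $\nu=n$, the output is $\bar Z$, and $G(\bar Z)\le g_d(\bar Z)$. The continuation in $\bar Z$ is i.i.d., so taking expectations proves the claim.

Every $k$-screen therefore satisfies
$$\mathbb EG(S)\le(q')^k\|G\|_q.$$

**Step 2: one discard at a time.** Fix a $k$-screen. Let $S^{[d]}$ be its output when only its first $d$ discards are carried out and all later points are kept. Each $S^{[d]}$ comes from a $k$-screen. Moreover $S^{[0]}\sim P^n$, and $S^{[k]}$ is the actual output.

Either $S^{[d]}=S^{[d-1]}$, or $S^{[d]}$ is obtained from $S^{[d-1]}$ by deleting one point and appending another. In the second case the two share a subsequence of length $n-1$. In both cases,
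$$\big|R_P(\mathcal A(S^{[d]}))-R_P(\mathcal A(S^{[d-1]}))\big|\le G(S^{[d]})+G(S^{[d-1]}).$$
Summing over $d\le k$ and applying Step 1 gives the upper bound on $R_{P,n}(\mathcal A)-R^{(k)}_{P,n}(\mathcal A)$. The difference is nonnegative because a screen may keep every point. Inequality (5) now follows from Theorem 2. ∎
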